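\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\proofof}[1]{\noindent{\sc Proof} of #1.\quad}
\newcommand{\qed}{\hfill$\Box$\vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\underline{u}}
\begin{document}
\title{The optimal Gagliardo-Nirenberg-type inequality\\ under an integral constraint,
and exact decay rates\\ for a degenerate parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For an arbitrary nondecreasing function $\LL$ we determine the best bound for $\|\varphi\|_{L^q(\R^n)}$ in terms of
$\|\nabla\varphi\|_{L^r(\R^n)}$ and $\int_{\R^n}\LL(\varphi)$, up to factors depending only on $n,q$ and $r$.
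For regularly varying $\LL$, including all functions treated by Fila, Winkler and Lankeit, we identify the
asymptotically sharp constant. We also solve the associated decay problem for $u_t=u^p\Delta u$, $p\ge1$.
For all positive continuous data vanishing at infinity, the maximum of the minimal solution is determined at
every time up to absolute constants. For exponentially and doubly exponentially decaying data we find the
exact rate, the leading coefficient and the limit profile.
\end{abstract}

\section{Introduction}
{\bf The optimal Gagliardo-Nirenberg-type inequality.}\quad
Let $n\ge1$, $1\le r<\infty$ and $0<q<\infty$. We write $\|\cdot\|_q$ for the (quasi-)norm of $L^q(\R^n)$ and set
\[
 \sigma:=\frac1r-\frac1n,\qquad \alpha:=\frac1q-\sigma .
\]
If $\alpha>0$ and $0<\nu<q$, the Gagliardo-Nirenberg inequality bounds $\|\varphi\|_q$ by powers of
$\|\nabla\varphi\|_r$ and $\int|\varphi|^\nu$. Best constants are known for some exponents (\cite{CL}, \cite{DD}),
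and there are versions in Orlicz spaces (\cite{KP}). In order to exploit faster than algebraic decay of $\varphi$,
Fila and Winkler replaced the power $s^\nu$ by a bounded, continuous, nondecreasing function $\LL$ which is
positive on $(0,\infty)$, is $C^1$ on some interval $(0,s_0)$, and satisfies
\begin{equation}\tag{H}
 \LL(s)\le(1+a_0\lambda)\LL(s^{1+\lambda})\qquad\mbox{for all $s\in(0,s_0)$ and $\lambda\in(0,\lambda_0)$}
\end{equation}
with some $a_0,\lambda_0>0$. The model case is $\LL(s)=\ln^{-\kappa}\frac1s$ for small $s$.
For $r=2$ and $\alpha>0$ they proved in \cite[Theorem 1.1]{FW} that
\begin{equation}\label{FWineq}
 \|\varphi\|_q\le C\|\nabla\varphi\|_2\,\LL^{-\alpha}\big(\|\nabla\varphi\|_2^2\big)
 \qquad\mbox{if $\varphi\ge0$ and }\int_{\R^n}\LL(\varphi)\le K,
\end{equation}
and they showed that the exponent $\alpha$ cannot be lowered. Still under (H), Fila and Lankeit \cite{FL} extended
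this to all $r\ge1$ and estimated the dependence of $C$ on $K$, by an argument which loses an arbitrarily small
power of $K$ (see \cite[Lemma 3.1]{FL}).

We shall find the optimal inequality without any of these structural conditions. Call
$\LL:[0,\infty)\to[0,\infty)$ {\em admissible} if it is nondecreasing and vanishes exactly at $0$. For $g,K>0$,
the best possible bound is
\[
 S(g,K):=\sup\Big\{\|\varphi\|_q\ \Big|\ 0\le\varphi\in W^{1,1}_{loc}(\R^n),\ \|\nabla\varphi\|_r\le g,\
 \int_{\R^n}\LL(\varphi)\le K\Big\}.
\]
Testing with a single bump of height $h$ and volume $V$ leads to the elementary quantity
\begin{equation}\label{Phi}
 \Phi(g,K):=\sup\Big\{hV^{\frac1q}\ \Big|\ h,V>0,\ hV^\sigma\le g,\ V\LL(h)\le K\Big\}\in(0,\infty].
\end{equation}

\begin{theo}\label{theoA}
Let $n\ge1$, $r\in[1,\infty)$ and $q\in(0,\infty)$. There is $C=C(n,q,r)>0$ such that for every admissible $\LL$,
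\[
 \frac1C\,\Phi(g,K)\le S(g,K)\le C\,\Phi(g,K)\qquad\mbox{for all $g>0$ and $K>0$.}
\]
\end{theo}

For small $g$ the constant can be identified as well. If $\alpha>0$ and $\nu\in[0,q)$, let $A_\nu$ be the value of
$S(1,1)$ for $\LL(s)=s^\nu$, $s>0$. For $\nu>0$ this is the best constant in the classical Gagliardo-Nirenberg
inequality, and $A_0$ is the best constant in the Faber-Krahn inequality
\begin{equation}\label{FK}
 \|\varphi\|_q\le A_0\,|\{\varphi>0\}|^\alpha\,\|\nabla\varphi\|_r .
\end{equation}
For instance, if $q=r=2$ then $A_0=|B_1|^{-1/n}/j$, where $j$ is the first positive zero of the Bessel function
$J_{n/2-1}$. As usual, $\sim$ means that the quotient tends to $1$.

\begin{theo}\label{theoB}
Let $\alpha>0$, $\nu\in[0,q)$ and $K>0$. Suppose that $\LL$ is admissible and that
\begin{equation}\label{RV}
 \frac{\LL(\lambda s)}{\LL(s)}\to\lambda^\nu\quad\mbox{as }s\searrow0\qquad\mbox{for every }\lambda>0.
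\end{equation}
Then there are $h_g>0$ with $h_g\to0$ and $h_g(K/\LL(h_g))^\sigma\sim g$ as $g\searrow0$, and for any such choice
\begin{equation}\label{sharp}
 S(g,K)\sim A_\nu K^\alpha g\,\LL^{-\alpha}(h_g)\qquad\mbox{as }g\searrow0 .
\end{equation}
If $\nu=0$, then {\rm(\ref{sharp})} remains true when the constraint $\int\LL(\varphi)\le K$ in the definition
of $S$ is relaxed to
\begin{equation}\label{weak}
 \LL(s)\,|\{\varphi>s\}|\le K\qquad\mbox{for all }s>0.
\end{equation}
\end{theo}

In the setting of \cite{FW} and \cite{FL} the answer is explicit in both variables.

\begin{cor}\label{corH}
Let $\alpha>0$, and let $\LL$ be admissible, bounded and such that {\rm(H)} holds. Then
\[
 \frac{S(g,K)}{K^\alpha g\,\LL^{-\alpha}(K^{-\sigma}g)}
\]
lies between two positive constants independent of $g$ and $K$, and tends to $A_0$ as $K^{-\sigma}g\to0$.
\end{cor}

This contains (\ref{FWineq}). The relaxation (\ref{weak}) moreover gives an endpoint which the integral condition
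misses: for $0\le\varphi\le c_0e^{-a|x|^b}$ we obtain
\[
 \|\varphi\|_q\le\big(A_0|B_1|^\alpha+o(1)\big)\,g\,\Big(\frac1a\ln\frac1g\Big)^{\frac{n\alpha}b}
 \qquad\mbox{as }g=\|\nabla\varphi\|_r\to0,
\]
whereas (\ref{FWineq}) with the model functions yields only exponents larger than $\frac{n\alpha}b$.

\bigskip\noindent
{\bf Exact decay rates for a degenerate parabolic equation.}\quad
The motivation for (\ref{FWineq}) was the problem
\begin{equation}\label{P}
 \left\{\begin{array}{ll}
 u_t=u^p\Delta u,\qquad & x\in\R^n,\ t>0,\\[1mm]
 u(x,0)=u_0(x), & x\in\R^n,
 \end{array}\right.
\end{equation}
where we always assume that
\begin{equation}\label{data}
 p\ge1,\qquad u_0\in C^0(\R^n),\qquad u_0>0,\qquad u_0(x)\to0\ \mbox{ as }|x|\to\infty .
\end{equation}
Let $u$ be the minimal positive classical solution constructed in \cite{FW0}, and let
$M(t):=\|u(\cdot,t)\|_\infty$. By \cite{FW0} one has $t^{1/p}M(t)\to\infty$, while
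\begin{equation}\label{known}
 t^{\frac1p}M(t)=O(t^\delta)\quad\mbox{for all }\delta>0\qquad\mbox{if }u_0\in\bigcap_{q>0}L^q(\R^n).
\end{equation}
The divergence may be arbitrarily slow (\cite{W1}), and oscillatory decay occurs as well (\cite{W2}).
For radially nonincreasing data with $\int\LL(u_0)<\infty$, it was shown in \cite[Theorem 1.3]{FW} that
\begin{equation}\label{FWdecay}
 M(t)=O\Big(t^{-\frac1p}\LL^{-\frac2{np}}\Big(\frac1t\Big)\Big),
\end{equation}
under (H), a lower bound on $\LL''$ and a size condition on $u_0$. For $u_0=e^{-a|x|^b}$, the results of
\cite{FW} place $t^{1/p}M(t)$ between multiples of $\ln^{\frac2{pb}}t$ and $\ln^{\frac2{pb}+\delta}t$ for any
$\delta>0$. A similar gap remains for doubly exponential data.

We shall determine $M(t)$ for all data satisfying (\ref{data}), in terms of two stationary problems. Put
\[
 \beta(s):=\int_1^s\xi^{-p}\,d\xi,\qquad s>0 .
\]
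For $h>0$ let $f_h$ be the compactly supported solution of the obstacle problem
\begin{equation}\label{obst}
 f_h\ge0,\qquad -\Delta f_h\ge\beta(u_0)-\beta(h)\ \mbox{ in }\R^n,\qquad
 \mbox{with equality in }\Omega_h:=\{f_h>0\}.
\end{equation}
Next, for a smoothly bounded open set $D\Subset\R^n$ let $w_D$ be the positive solution of
\begin{equation}\label{w}
 -\Delta w_D=\frac1p\,w_D^{1-p}\ \mbox{ in }D,\qquad w_D=0\ \mbox{ on }\partial D,
\end{equation}
extended by zero. For any bounded open $\Omega$ let $w_\Omega$ be the supremum of $w_D$ over all such
$D\Subset\Omega$, with $w_\emptyset:=0$. We write $c_\star:=w_{B_1}(0)$, so that $c_\star=\frac1{2n}$ if $p=1$,
and define
\begin{equation}\label{Theta}
 W(h):=\|w_{\Omega_h}\|_\infty,\qquad \Theta(t):=\inf_{h>0}\ \max\big\{h,\ t^{-\frac1p}W(h)\big\}.
\end{equation}

\begin{theo}\label{theoC}
Assume {\rm(\ref{data})}. Then
\begin{equation}\label{two}
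 \frac1e\,\Theta(t)\le M(t)\le(1+e)\,\Theta(t)\qquad\mbox{for all }t>0 .
\end{equation}
Moreover, for all $t>0$ and $\lambda>1$,
\begin{equation}\label{sandwich}
 t^{-\frac1p}w_{\Omega_{4\lambda\Theta(t)}}-\frac{4\Theta(t)}{p\ln\lambda}\ \le\ u(\cdot,t)\ \le\
 t^{-\frac1p}w_{\Omega_{\Theta(t)/\lambda}}+\frac{e\,\Theta(t)}\lambda\qquad\mbox{in }\R^n .
\end{equation}
If $u_0$ is radial and nonincreasing in $|x|$, then $\Theta(t)=m(R(t))$, where
\begin{equation}\label{radial}
 m(R):=\beta^{-1}\Big(\frac1{|B_R|}\int_{B_R}\beta(u_0)\Big)
 \qquad\mbox{and $R(t)$ is the unique root of}\qquad t\,m^p(R)=c_\star^pR^2 .
\end{equation}
\end{theo}

For $u_0=(1+|x|)^{-\gamma}$, for example, this gives the rate $t^{-\gamma/(p\gamma+2)}$, whose upper half was
proved in \cite{FW0} for $p>1$. For rapidly decaying data, $\Theta$ also captures the leading coefficient, except
possibly on a sparse set of times. Recall that a positive function $Y$ is {\em slowly varying} if
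$Y(\lambda t)\sim Y(t)$ as $t\to\infty$ for each $\lambda>0$.

\begin{theo}\label{theoD}
Assume {\rm(\ref{data})}.
\begin{itemize}
\item[{\rm(i)}] The function $t^{1/p}M(t)$ is slowly varying if and only if $t^{1/p}\Theta(t)$ is, and in this
case $M(t)\sim\Theta(t)$ as $t\to\infty$.
\item[{\rm(ii)}] If $u_0\in\bigcap_{q>0}L^q(\R^n)$, then for every $\eps>0$,
\[
 \frac1{\ln T}\int_{\{t\in(1,T)\,:\,|M(t)/\Theta(t)-1|>\eps\}}\frac{dt}t\to0\qquad\mbox{as }T\to\infty .
\]
\item[{\rm(iii)}] No decay assumption removes the exceptional times: for every positive $\phi\in C^0(\R^n)$ there is
$u_0\le\phi$ satisfying {\rm(\ref{data})} such that $\liminf_{t\to\infty}M(t)/\Theta(t)<1$.
\end{itemize}
\end{theo}

Our next result frees (\ref{FWdecay}) from the symmetry, smoothness and size assumptions, and for $p>1$ from
every structural condition on $\LL$. It also replaces $O$ by $o$.

\begin{cor}\label{corE}
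Assume {\rm(\ref{data})}, and let $\mathcal V(t):=|\{u_0>t^{-1/p}\}|$ if $p>1$ and
$\mathcal V(t):=2|\{u_0>t^{-2}\}|$ if $p=1$. Then
\begin{equation}\label{dist}
 \limsup_{t\to\infty}\ t^{\frac1p}\Big(\frac{\mathcal V(t)}{|B_1|}\Big)^{-\frac2{np}}M(t)\le c_\star .
\end{equation}
In particular, let $\LL$ be admissible with $\int_{\R^n}\LL(u_0)<\infty$. If $p=1$, suppose also that
$\LL(s)=O(\LL(s^2))$ as $s\searrow0$, which is weaker than {\rm(H)}. Then
\begin{equation}\label{littleo}
 M(t)=o\Big(t^{-\frac1p}\LL^{-\frac2{np}}\Big(\frac1t\Big)\Big)\qquad\mbox{as }t\to\infty .
\end{equation}
\end{cor}

Thus a bound of the form (\ref{FWdecay}) is never attained by the solution to which it is applied. For this
reason our analysis of (\ref{P}) does not pass through an integral constraint.

We finally treat the two families of examples from \cite{FW}, allowing for anisotropy. Let $Q\in C^0(\R^n)$ be
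positive outside the origin and positively homogeneous of degree $b>0$.

\begin{cor}\label{corF}
Assume {\rm(\ref{data})} and one of the following conditions as $|x|\to\infty$, and define $\rho$ accordingly:
\[
 {\rm(a)}\ \ \ln\frac1{u_0}\sim Q,\quad \rho(t):=\Big(\frac{\ln t}p\Big)^{\frac1b};\qquad\qquad
 {\rm(b)}\ \ \ln\ln\frac1{u_0}\sim Q,\quad \rho(t):=(\ln\ln t)^{\frac1b}.
\]
Let $G:=\{Q<1\}$, except in case {\rm(a)} with $p=1$, where $G$ is the positivity set of the solution of
{\rm(\ref{obst})} with right-hand side $1-Q$. Then as $t\to\infty$,
\[
 M(t)\sim\|w_G\|_\infty\,t^{-\frac1p}\rho^{\frac2p}(t)\qquad\mbox{and}\qquad
 t^{\frac1p}\rho^{-\frac2p}(t)\,u(\rho(t)y,t)\to w_G(y)
\]
at each continuity point $y$ of $w_G$. The convergence is uniform in $\R^n$ if $w_G$ is continuous.
\end{cor}

If $Q=a|x|^b$ then $G$ is a ball, and in case (a) we find that
\begin{equation}\label{exA}
 \lim_{t\to\infty}\frac{t^{1/p}M(t)}{\ln^{\frac2{pb}}t}=
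 \left\{\begin{array}{ll}
 c_\star\,(pa)^{-\frac2{pb}} & \mbox{if }p>1,\\[1mm]
 \frac1{2n}\big(\frac{n+b}{na}\big)^{\frac2b}\quad & \mbox{if }p=1,
 \end{array}\right.
\end{equation}
while in case (b), for all $p\ge1$,
\begin{equation}\label{exB}
 \lim_{t\to\infty}\frac{t^{1/p}M(t)}{(\ln\ln t)^{\frac2{pb}}}=c_\star\,a^{-\frac2{pb}} .
\end{equation}
If $u_0$ merely lies below such a function, these values bound the corresponding upper limits. Hence
\cite[Corollaries 1.4 and 1.5]{FW} hold with $\delta=0$. Formula (\ref{exA}) also shows that the constant in
(\ref{dist}) is optimal for $p>1$, and that the additional factor $(1+\frac bn)^{2/b}$ appears at $p=1$.

Section 2 contains the proofs of the inequalities, and Section 3 those of the results on (\ref{P}).

\section{The optimal Gagliardo-Nirenberg-type inequality}
\subsection{Preliminaries: Scaling and truncation}
Deriving interpolation inequalities from (\ref{FK}) by truncation is a classical idea, see \cite{BCLS}. Our task
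is to choose the truncation level so that nothing is lost.

If $\varphi(x)=h\psi(V^{-1/n}x)$, then
\begin{equation}\label{scale}
 \|\varphi\|_q=hV^{\frac1q}\|\psi\|_q,\qquad \|\nabla\varphi\|_r=hV^\sigma\|\nabla\psi\|_r,\qquad
 \int\LL(\varphi)=V\int\LL(h\psi).
\end{equation}
The constraint $\int\LL(\varphi)\le K$ implies (\ref{weak}). Hence all functions considered below have superlevel
sets of finite measure, and for $\sigma>0$ they obey the Sobolev inequality
$\|\varphi\|_{1/\sigma}\le C_S\|\nabla\varphi\|_r$ with $C_S=C_S(n,r)$.

Let $\alpha>0$. Then (\ref{FK}) holds with a finite constant. Indeed, for $n\ge2$ one combines H\"older's
inequality with the Sobolev inequality for some $r_1\in[1,r]$ with $0<\frac1{r_1}-\frac1n\le\frac1q$, and for
$n=1$ one uses $\|\varphi\|_\infty\le\|\varphi'\|_1$. By (\ref{scale}) the best constant is $A_0$. In particular,
\begin{equation}\label{trunc}
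 \|(\varphi-s)_+\|_q\le A_0\,|\{\varphi>s\}|^\alpha\,\|\nabla\varphi\|_r\qquad\mbox{for all }s>0 .
\end{equation}
We shall combine this with the decomposition $\varphi=\min\{\varphi,s\}+(\varphi-s)_+$ and the subadditivity of
$\|\cdot\|_q^{\min\{1,q\}}$. The choice $s=1$ shows that $A_\nu<\infty$ for all $\nu\in[0,q)$.

\subsection{Arbitrary constraints. Proof of Theorem \ref{theoA}}
\proofof{Theorem \ref{theoA}}
Fix $0\not\equiv\psi\in C_0^\infty(\R^n)$ with $0\le\psi\le1$, $|\{\psi>0\}|\le1$ and $\|\nabla\psi\|_r\le1$.
If $(h,V)$ satisfies the constraints in (\ref{Phi}), then by (\ref{scale}) the function $h\psi(V^{-1/n}\cdot)$
competes in the definition of $S(g,K)$. Therefore $S\ge\|\psi\|_q\Phi$.

For the converse we may assume that $\Phi=\Phi(g,K)$ is finite. Let $\varphi\ge0$ satisfy
$\|\nabla\varphi\|_r\le g$ and $\int\LL(\varphi)\le K$, and put $V(s):=K/\LL(s)$ for $s>0$.

Suppose first that $\sigma>0$. For each $s>0$, the pair $\big(s,\min\{V(s),(g/s)^{1/\sigma}\}\big)$ is allowed in
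(\ref{Phi}), whence
\[
 s^q\le\Phi^q\Big\{\frac{\LL(s)}K+\Big(\frac sg\Big)^{\frac1\sigma}\Big\}.
\]
Inserting $s=\varphi(x)$ and integrating, we obtain $\|\varphi\|_q^q\le(1+C_S^{1/\sigma})\Phi^q$.

Now let $\sigma\le0$, so that $\alpha>0$. The function $\gamma(s):=sV^\sigma(s)$ is increasing, with limits $0$ at
$0$ and $\infty$ at $\infty$. Thus there is $h>0$ with $\gamma(h)\le g<\gamma(2h)$. For $s\in(0,h]$ the pair
$(s,V(s))$ is allowed in (\ref{Phi}), that is, $s^q\le\Phi^q\LL(s)/K$. Consequently
\[
 \|\min\{\varphi,2h\}\|_q\le2\|\min\{\varphi,h\}\|_q\le2\Phi .
\]
On the other hand, (\ref{trunc}) and the inequality $g<\gamma(2h)$ give
\[
 \|(\varphi-2h)_+\|_q\le A_0\,gV^\alpha(2h)\le2A_0\,hV^{\frac1q}(2h)\le2A_0\,hV^{\frac1q}(h)\le2A_0\Phi .
\]
These two estimates yield the claim.
\qed

\subsection{The sharp constant. Proof of Theorem \ref{theoB}}
We need three standard properties of regularly varying functions (\cite[Theorems 1.5.2, 1.5.6 and 1.5.12]{BGT}).
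The convergence in (\ref{RV}) is locally uniform in $\lambda\in(0,\infty)$. For every $\nu'>\nu$ we have
\begin{equation}\label{potter}
 \LL(\lambda s)\ge\tfrac12\lambda^{\nu'}\LL(s)\qquad\mbox{for all $\lambda\in(0,1]$ and all sufficiently small $s$.}
\end{equation}
Finally, a regularly varying function of positive index has an asymptotic inverse.

\medskip
\proofof{Theorem \ref{theoB}}
The function $s(K/\LL(s))^\sigma$ is regularly varying at $0$ with index $1-\nu\sigma$. This index is positive
because $\sigma<\frac1q$ and $0\le\nu<q$, so $h_g$ exists. Put $V:=K/\LL(h_g)$ and $k:=gV^{-\sigma}$, so that
$k\sim h_g$. The substitution $\varphi=k\psi(V^{-1/n}\cdot)$ shows that $S(g,K)=gV^\alpha\Sigma_g$, where
\[
 \Sigma_g:=\sup\Big\{\|\psi\|_q\ \Big|\ \psi\ge0,\ \|\nabla\psi\|_r\le1,\ \int\ell_g(\psi)\le1\Big\},\qquad
 \ell_g(s):=\frac{\LL(ks)}{\LL(h_g)} .
\]
We have to prove that $\Sigma_g\to A_\nu$. Fix $\nu'\in(\nu,q)$. As $g\searrow0$, we have $\ell_g(s)\to s^\nu$ locally
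uniformly in $(0,\infty)$, and by (\ref{potter}), $\ell_g(s)\ge\frac14s^{\nu'}$ on $(0,1]$ for small $g$.
For $\eps\in(0,1)$ we write $T_\eps\psi:=(\min\{\psi,\frac1\eps\}-\eps)_+$.

Given $A<A_\nu$, take a competitor $\psi$ for $A_\nu$ with $\|\psi\|_q>A$. For small $\eps$ and for $\theta<1$
close to $1$, the function $\zeta:=\theta\,(T_\eps\psi)(\cdot/\theta)$ satisfies $\|\zeta\|_q>A$,
$\|\nabla\zeta\|_r\le1$ and $\int_{\{\zeta>0\}}\zeta^\nu<1$. Since $\zeta$ is bounded and $|\{\zeta>0\}|<\infty$,
dominated convergence gives $\int\ell_g(\zeta)\le1$ for small $g$. Hence $\liminf\Sigma_g\ge A_\nu$.

Conversely, every competitor $\psi$ for $\Sigma_g$ satisfies
\begin{equation}\label{weak2}
 |\{\psi>s\}|\le1/\ell_g(s)\qquad\mbox{for all }s>0,
\end{equation}
and thus, for small $g$,
\begin{equation}\label{low}
 \int\min\{\psi,\eps\}^q=\int_0^\eps qs^{q-1}|\{\psi>s\}|\,ds\le\frac{4q}{q-\nu'}\,\eps^{q-\nu'} .
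\end{equation}
If $\nu=0$, then (\ref{trunc}) yields $\|(\psi-\eps)_+\|_q\le A_0\ell_g^{-\alpha}(\eps)$, and the right-hand side
tends to $A_0$. Letting first $g\searrow0$ and then $\eps\searrow0$, we find that $\limsup\Sigma_g\le A_0$. Here
the constraint was used only through (\ref{weak2}), which is the rescaled form of (\ref{weak}). This proves the
last assertion of the theorem as well.

If $\nu>0$, we write $\psi=\min\{\psi,\eps\}+T_\eps\psi+(\psi-\frac1\eps)_+$. The monotonicity of $\ell_g$ and its
uniform convergence on $[\eps,\frac1\eps]$ give $(T_\eps\psi)^\nu\le(1+o(1))\ell_g(\psi)$, where $o(1)$ does not
depend on $\psi$. After division by a factor $1+o(1)\ge1$, the function $T_\eps\psi$ therefore competes for
$A_\nu$. Using also (\ref{trunc}), we get
\[
 \|T_\eps\psi\|_q\le A_\nu+o(1)\qquad\mbox{and}\qquad
 \|(\psi-\tfrac1\eps)_+\|_q\le A_0\,\ell_g^{-\alpha}(\tfrac1\eps)=A_0\,\eps^{\nu\alpha}+o(1).
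\]
Together with (\ref{low}), this implies $\limsup\Sigma_g\le A_\nu$ on letting $\eps\searrow0$.
\qed

\proofof{Corollary \ref{corH}}
By (\ref{scale}) we have $S(g,K)=K^{1/q}S(K^{-\sigma}g,1)$, so we may take $K=1$.
If $s,s'\to0$ and $\ln s\sim\ln s'$, then the smaller of these numbers is the larger one raised to a power
$1+\lambda$ with $\lambda\to0$. Hence (H) gives $\LL(s)\sim\LL(s')$. In particular, (\ref{RV}) holds with $\nu=0$,
and (\ref{potter}) shows that $\ln\LL(s)=o(\ln\frac1s)$. It follows that $\ln h_g\sim\ln g$ and thus
$\LL(h_g)\sim\LL(g)$. Theorem \ref{theoB} now yields the limit, and with it the two bounds for $g\le g_0$, say.

For $g\ge g_0$, the value $\LL(g)$ lies between two positive constants. Multiplying competitors by $g_0/g$, we see
that $S(g,1)/g\le S(g_0,1)/g_0$. The choice $V=1/\sup\LL$, $h=gV^{-\sigma}$ in (\ref{Phi}) gives
$\Phi(g,1)\ge V^\alpha g$, and Theorem \ref{theoA} completes the proof.
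\qed

\section{Decay rates for solutions of $u_t=u^p\Delta u$}
\subsection{Preliminaries: Minimal solutions and two elliptic problems}
From \cite{FW0} (see also \cite[Lemmata 3.1 and 3.7]{FW}) we take the following facts. The minimal solution belongs
to $C^0(\R^n\times[0,\infty))\cap C^{2,1}(\R^n\times(0,\infty))$ and satisfies $0<u\le\|u_0\|_\infty$. It is the
pointwise limit of solutions $u_R$ in balls which obey $u_{Rt}\ge-u_R/(pt)$. Therefore
\begin{equation}\label{mono}
 t\mapsto t^{\frac1p}u(x,t)\ \mbox{ is nondecreasing},\qquad\mbox{that is,}\qquad
 -\Delta u\le\frac{u^{1-p}}{pt}.
\end{equation}
Problem (\ref{w}) has a unique positive solution in $C^0(\bar D)\cap C^2(D)$ (\cite{CRT}). Part (ii) of the next
lemma belongs to the symmetrization theory of singular equations (cf.~\cite{BCT}); we include the short proof.

\begin{lem}\label{lemw}
Let $\Omega$ be bounded and open.
\begin{itemize}
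\item[{\rm(i)}] Let $\psi\in C^0(\R^n)$ with $\{\psi>0\}\Subset\Omega$. If $\psi$ is $C^2$ and satisfies
$-\Delta\psi\le\frac1p\psi^{1-p}$ in $\{\psi>0\}$, then $\psi\le w_\Omega$. Moreover, $w_\Omega$ is nondecreasing
with respect to $\Omega$, and $w_{R\Omega}=R^{2/p}w_\Omega(\cdot/R)$ for $R>0$.
\item[{\rm(ii)}] We have $\|w_\Omega\|_\infty\le c_\star(|\Omega|/|B_1|)^{\frac2{np}}$, with equality for balls.
\end{itemize}
\end{lem}
\proof
(i) Choose a smooth $D$ with $\{\psi>0\}\subset D\Subset\Omega$. Since $p\ge1$, the function $\psi-w_D$ is
subharmonic in $\{\psi>w_D\}$ and vanishes on the boundary of this set, which must therefore be empty. The other
claims follow from the definition. Note that for smooth $D$, this comparison argument applied to $w_{D'}$ with
$D'\Subset D$ and to $w_D-\eps$ shows that our two definitions of $w_D$ agree.

(ii) Let $D$ be smooth and let $B$ be a ball with $|B|=|D|$. The function $w_B$ is radial and decreasing, so by
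scaling it suffices to prove $\max w_D\le\max w_B$. The decreasing rearrangements $y$ of $w_D$ and $z$ of $w_B$ are
continuous on $[0,|D|]$, are locally absolutely continuous in $(0,|D|)$, and vanish at $|D|$. Talenti's
inequality (\cite{T}), which results from integrating (\ref{w}) over the superlevel sets and applying the
isoperimetric inequality, reads
\[
 -y'(s)\le\frac{s^{\frac2n-2}}{pn^2|B_1|^{2/n}}\int_0^sy^{1-p}\qquad\mbox{for a.e. }s\in(0,|D|),
\]
and $z$ satisfies the corresponding identity. Suppose that $y(0)>z(0)$. On any interval $(0,s)$ on which $y>z$ we
then have $y'\ge z'$. Hence $y-z\ge y(0)-z(0)>0$ on $[0,|D|]$, which is false at $|D|$.
\qed

Let $\mathcal F$ be the class of all $F\in L^\infty_{loc}(\R^n)$ which are bounded above by a negative constant
outside some ball. We next collect standard properties of the obstacle problem. The construction is known as
partial balayage (\cite{GS}), and (iv) rests on Caffarelli's nondegeneracy argument (\cite{C}).

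\begin{lem}\label{lemobst}
For each $F\in\mathcal F$ there is a unique compactly supported $f\in\bigcap_{1<s<\infty}W^{2,s}(\R^n)$ such that
$f\ge0$ and $-\Delta f\ge F$ a.e., with equality a.e.~in $\Omega[F]:=\{f>0\}$. Furthermore:
\begin{itemize}
\item[{\rm(i)}] $\Omega[F]$ is nondecreasing in $F$, and $\Omega[cF(\cdot/R)]=R\,\Omega[F]$ for $c,R>0$.
\item[{\rm(ii)}] $\int_{\Omega[F]}F=0$. If $F$ is continuous, then $\{F>0\}\subset\Omega[F]$.
\item[{\rm(iii)}] If $F$ is radial, nonincreasing in $|x|$ and positive near $0$, then $\Omega[F]=B_R$, where $R$ is
the unique positive root of $\int_{B_R}F=0$.
\item[{\rm(iv)}] Let $\emptyset\ne E\subset B_R$, $d>0$ and $N\ge1$. If $F\le d$ in $E$ and $F\le-Nd$ outside $E$,
then ${\rm dist}(x,E)\le2R/\sqrt N$ for all $x\in\Omega[F]$.
\end{itemize}
\end{lem}
\proof
If $f$ and $\tilde f$ correspond to $F\le\tilde F$, then $f-\tilde f$ is subharmonic in the bounded open set
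$\{f>\tilde f\}$, which is thus empty. This gives uniqueness and, by scaling, (i). In the situation of (iii) we
have $F\le0$ outside $B_R$, and the solution is
\[
 f(x)=\int_{\min\{|x|,R\}}^R\frac1{n|B_1|s^{n-1}}\Big(\int_{B_s}F\Big)ds .
\]
A general $F$ lies below some $\tilde F$ as in (iii). In a ball $B\Supset\Omega[\tilde F]$, the obstacle problem
for $F$ with zero boundary values has a solution $f\in\bigcap_sW^{2,s}(B)$ (\cite[Chapter IV]{KS}). The above
comparison gives $f\le\tilde f$. As $F\le0$ outside $B$, the extension of $f$ by zero has the required properties.

Since $\Delta f=0$ a.e.~in $\{f=0\}$, we have $\int_{\Omega[F]}F=-\int_{\R^n}\Delta f=0$. If $F$ is continuous and
$F(x_0)>0$, then $f$ is strictly superharmonic near $x_0$ and cannot have a minimum there. This proves (ii).

As for (iv), comparison with the function equal to $d$ in $B_R$ and to $-d$ elsewhere shows that
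$\Omega[F]\subset B_{2R}$. The maximum principle in $\Omega[F]$ then gives $f\le\frac d{2n}(2R)^2$. Let
$x_0\in\Omega[F]$ with $\delta:={\rm dist}(x_0,E)>0$. The function $f-\frac{Nd}{2n}|x-x_0|^2$ is subharmonic in
$\Omega[F]\cap B_\delta(x_0)$, positive at $x_0$ and nonpositive on $\partial\Omega[F]$. It is therefore positive
somewhere on $\partial B_\delta(x_0)$, whence $N\delta^2\le4R^2$.
\qed

By (\ref{data}), $\beta(u_0)-\beta(h)\in\mathcal F$ for every $h>0$. Thus $\Omega_h$ is a bounded open set which
contains $\{u_0>h\}$, shrinks as $h$ increases, and is empty for $h\ge\|u_0\|_\infty$. In particular, $W$ is
nonincreasing and $0<\Theta\le\|u_0\|_\infty$. From (\ref{Theta}) we see that $t^{1/p}\Theta(t)$ is nondecreasing and
that
\begin{equation}\label{cross}
 W(h)>ht^{\frac1p}\ \mbox{ if }h<\Theta(t),\qquad\qquad W(h)<ht^{\frac1p}\ \mbox{ if }h>\Theta(t).
\end{equation}

\subsection{A time integral controlled by the obstacle problem}
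Integration in time is the classical way to pass from a diffusion equation to an obstacle problem; compare the
mesa limit of the porous medium equation in \cite{CF}. Here no limit is taken. For $h>0$ we set
\[
 P(x,t):=\int_0^tu(x,s)\,ds-f_h(x).
\]
This function is continuous, and it is bounded on bounded time intervals. We integrate $\beta(u)_t=\Delta u$ over
$(\delta,t)$, let $\delta\searrow0$ and use (\ref{obst}). For each $t>0$ this gives, in the sense of distributions,
\begin{equation}\label{eqP}
 \Delta P(\cdot,t)\ge\beta(u(\cdot,t))-\beta(h)\ \mbox{ in }\R^n,\qquad\mbox{with equality in }\Omega_h .
\end{equation}
We shall use that a continuous function has no local maximum at a point near which its distributional Laplacian
is bounded below by a positive constant.

\begin{lem}\label{lemP}
We have $P(x,t)\le ht$ for all $x\in\R^n$ and $t\ge0$. If $T>0$ and $M(T)\le h$, then $P\ge0$ in
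$\R^n\times[T,\infty)$.
\end{lem}
\proof
Let $k>h$ and $0<2n\eps<\beta(k)-\beta(h)$. Suppose that $P-kt-\eps|x|^2$ is positive somewhere in
$\R^n\times[0,t_1]$. Then it attains its maximum over this set at some $(x_0,t_0)$ with $t_0>0$, and there
$u=P_t\ge k$. By (\ref{eqP}), the Laplacian of $P(\cdot,t_0)-\eps|x|^2$ exceeds a positive constant near $x_0$,
which is impossible. Letting $\eps\searrow0$ and then $k\searrow h$ proves the first claim.

If $M(T)\le h$, then $P(\cdot,T)$ is superharmonic in $\Omega_h$ by (\ref{eqP}), and it is positive outside
$\Omega_h$. Hence $P(\cdot,T)\ge0$, and the second claim follows because $P_t>0$.
\qed

\subsection{Upper bounds. Proof of Corollary \ref{corE}}
The preceding lemma keeps the solution small outside $\Omega_h$ for all times. Inside $\Omega_h$ we can then use
(\ref{mono}) as an elliptic inequality.

\begin{lem}\label{lemup}
For all $h>0$ and $t>0$,
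\begin{equation}\label{up}
 u(\cdot,t)\le eh+t^{-\frac1p}w_{\Omega_h}\qquad\mbox{in }\R^n .
\end{equation}
\end{lem}
\proof
For $s\ge t$, (\ref{mono}) and $p\ge1$ imply $u(x,s)\ge\frac ts u(x,t)$. If $x\notin\Omega_h$, then $f_h(x)=0$, and
Lemma \ref{lemP} gives
\[
 t\,u(x,t)\le\int_t^{et}u(x,s)\,ds\le P(x,et)\le eht .
\]
For $\eps>0$, the function $\psi:=t^{1/p}(u(\cdot,t)-eh-\eps)$ therefore satisfies $\{\psi>0\}\Subset\Omega_h$.
In this set, (\ref{mono}) yields $-\Delta\psi\le\frac1p(t^{1/p}u)^{1-p}\le\frac1p\psi^{1-p}$. By Lemma
\ref{lemw}~(i) we have $\psi\le w_{\Omega_h}$, and we let $\eps\searrow0$.
\qed

\proofof{Corollary \ref{corE}}
Lemmata \ref{lemup}, \ref{lemw}~(ii) and \ref{lemobst}~(ii) show that for all $h>0$,
\begin{equation}\label{vol}
 t^{\frac1p}M(t)\le eht^{\frac1p}+c_\star\Big(\frac{|\Omega_h|}{|B_1|}\Big)^{\frac2{np}}
 \qquad\mbox{and}\qquad\int_{\Omega_h}\beta(u_0)=\beta(h)|\Omega_h| .
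\end{equation}
If $p>1$, take $h=Nt^{-1/p}$ with $N>1$. The identity reads $\int_{\Omega_h}u_0^{1-p}=h^{1-p}|\Omega_h|$. Hence
$|\Omega_h\cap\{u_0\le h/N\}|\le N^{1-p}|\Omega_h|$, and so $|\Omega_h|\le(1-N^{1-p})^{-1}\mathcal V(t)$.
If $p=1$, take $h=1/t$. For large $t$ we then have
\[
 |\Omega_h|\ln t=\int_{\Omega_h}\ln(t^2u_0)\le|\{u_0>t^{-2}\}|\,\ln(t^2\|u_0\|_\infty),
\]
so that $|\Omega_h|\le(1+o(1))\mathcal V(t)$. Since $u_0>0$, we have $\mathcal V(t)\to\infty$, and the term
$eht^{1/p}$ in (\ref{vol}) is negligible. This proves (\ref{dist}), after letting $N\to\infty$ when $p>1$.

If $\int\LL(u_0)<\infty$, then positivity of $u_0$ forces $\LL(s)\to0$ as $s\searrow0$. By dominated convergence,
\[
 \LL(s)\,|\{u_0>s\}|\le\int_{\R^n}\min\{\LL(u_0),\LL(s)\}\to0\qquad\mbox{as }s\searrow0 .
\]
Thus $\LL(\frac1t)\mathcal V(t)\to0$. Here we use that $\LL(\frac1t)\le\LL(t^{-1/p})$ for $t\ge1$ if $p>1$, and the
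additional hypothesis if $p=1$. Now (\ref{littleo}) follows from (\ref{dist}).
\qed

\subsection{Lower estimates. Proof of Theorem \ref{theoC}}
As in \cite{FW0} and \cite{FW}, our lower bound comes from separated solutions. A direct comparison with $u$ would
not be sharp, because $u_0$ may be far smaller than $h$ in parts of $\Omega_h$. We compare time integrals instead.

\begin{lem}\label{lemlow}
Let $h,T>0$ and $\theta\in(0,1]$ be such that $M(T)\le h$ and $\theta W(h)\le hT^{1/p}$. Then
\begin{equation}\label{lower}
 t^{\frac1p}u(\cdot,t)\ge\theta w_{\Omega_h}-\frac{hT^{1/p}}{\ln(t/T)}\quad\mbox{in }\R^n\qquad\mbox{for all }t>T .
\end{equation}
\end{lem}
\proof
Let $D\Subset\Omega_h$ be smooth, and put $\psi:=\theta w_D$, $\uu:=t^{-1/p}\psi$ and $I(t):=\int_T^ts^{-1/p}ds$.
In $D$ we have $\uu(\cdot,T)\le h$ and
\[
 \beta(\uu)_t=-\frac1p\,t^{-\frac1p}\psi^{1-p}\le-\frac{\theta^p}p\,t^{-\frac1p}\psi^{1-p}=t^{-\frac1p}\Delta\psi .
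\]
Hence $I(t)\Delta\psi\ge\beta(\uu)-\beta(h)$ for $t\ge T$, and the equality in (\ref{eqP}) gives
\begin{equation}\label{diff}
 \Delta\big(I(t)\psi-P\big)\ge\beta(\uu)-\beta(u)\qquad\mbox{in $D$ for all }t\ge T .
\end{equation}
Let $\eps>0$ and $t_1>T$. By Lemma \ref{lemP}, the function $I(t)\psi-P-\eps(t-T)$ is nonpositive on the parabolic
boundary of $D\times(T,t_1]$. At a positive maximum its time derivative would be nonnegative, so that
$\uu\ge u+\eps$ there. By (\ref{diff}), such a point cannot be a spatial maximum. Letting $\eps\searrow0$, we
conclude that $I(t)\psi\le P$ in $D\times[T,\infty)$.

Using Lemma \ref{lemP} at time $T$ and then (\ref{mono}), for $x\in D$ we obtain
\[
 I(t)\psi(x)\le P(x,T)+\int_T^tu(x,s)\,ds\le hT+I(t)\,t^{\frac1p}u(x,t).
\]
Since $I(t)\ge T^{1-1/p}\ln(t/T)$, taking the supremum over $D$ yields (\ref{lower}) in $\Omega_h$. Elsewhere
(\ref{lower}) is trivial.
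\qed

\proofof{Theorem \ref{theoC}}
The upper bounds in (\ref{two}) and (\ref{sandwich}) follow at once from Lemma \ref{lemup}.

For the lower bound in (\ref{two}) it suffices to show that $M(t)<h<\Theta(t)$ implies $M(t)\ge h/e$. Put
$d:=\beta(h)-\beta(M(t))>0$. By (\ref{eqP}) and Lemma \ref{lemP}, we have $-\Delta P(\cdot,t)\ge d$ in $\Omega_h$
and $0\le P(\cdot,t)\le ht$. For smooth $D\Subset\Omega_h$,
\[
 -\Delta w_D^p=1-p(p-1)w_D^{p-2}|\nabla w_D|^2\le1\qquad\mbox{in }D,
\]
so that $d\,w_D^p\le P(\cdot,t)\le ht$ by the maximum principle. Thus $d\,W^p(h)\le ht$, and (\ref{cross}) yields
\[
 h^{1-p}\ge d=\int_{M(t)}^hs^{-p}\,ds\ge h^{1-p}\ln\frac h{M(t)},
\]
as required.

Next let $T:=\lambda^{-p}t$ and $h:=4\lambda\Theta(t)$. Since $\Theta(T)\le\lambda\Theta(t)=h/4$, we infer from
(\ref{two}) and (\ref{cross}) that $M(T)\le h$ and $W(h)\le hT^{1/p}$. As $hT^{1/p}=4t^{1/p}\Theta(t)$, Lemma
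\ref{lemlow} with $\theta=1$ is precisely the lower bound in (\ref{sandwich}).

Finally, let $u_0$ be radial and nonincreasing. Then $m$ is continuous, positive, bounded and nonincreasing, so
$R(t)$ is well defined. Put $h_0:=m(R(t))=t^{-1/p}\|w_{B_{R(t)}}\|_\infty$. By Lemma \ref{lemobst}~(iii), for
$h<u_0(0)$ we have $\Omega_h=B_R$ with $m(R)=h$. Hence $\Omega_h\supset B_{R(t)}$ and $t^{-1/p}W(h)\ge h_0$ if
$h<h_0$, while $\Omega_h\subset B_{R(t)}$ and $t^{-1/p}W(h)\le h_0$ if $h>h_0$. This shows that $\Theta(t)=h_0$.
\qed

\subsection{Exact asymptotics. Proof of Theorem \ref{theoD}}
The constants in (\ref{two}) can be brought close to $1$ at the price of a dilation in time. Let
$Y(t):=t^{1/p}M(t)$ and $Z(t):=t^{1/p}\Theta(t)$; both functions are nondecreasing.

\begin{lem}\label{lemYZ}
For all $t>0$ and $\lambda>e$,
\begin{equation}\label{YZ}
 \Big(1-\frac1{\ln\lambda}\Big)Z\Big(\frac t\lambda\Big)\le Y(t)\le\big(1+e\lambda^{-\frac1p}\big)Z(\lambda t).
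\end{equation}
\end{lem}
\proof
By (\ref{up}), $Y(t)\le(1+e\lambda^{-1/p})\max\{h(\lambda t)^{1/p},W(h)\}$ for all $h>0$, which gives the second
inequality. Let $T:=t/\lambda$ and $0<h<\Theta(T)$. If $M(T)>h$, then $Y(t)\ge Y(T)>hT^{1/p}$. Otherwise, by
(\ref{cross}) we may apply Lemma \ref{lemlow} with $\theta:=hT^{1/p}/W(h)$ to get
$Y(t)\ge(1-\frac1{\ln\lambda})hT^{1/p}$. Now let $h\nearrow\Theta(T)$.
\qed

\proofof{Theorem \ref{theoD}}
(i) If $Z$ is slowly varying, we divide (\ref{YZ}) by $Z(t)$ and let first $t\to\infty$ and then
$\lambda\to\infty$ to see that $Y\sim Z$. If $Y$ is slowly varying, the same conclusion follows from (\ref{YZ})
in the form
\[
 \big(1+e\lambda^{-\frac1p}\big)^{-1}Y\Big(\frac t\lambda\Big)\le Z(t)\le
 \Big(1-\frac1{\ln\lambda}\Big)^{-1}Y(\lambda t).
\]
In either case, both functions are slowly varying.

(ii) By (\ref{known}), (\ref{two}) and monotonicity, $\ln Z(t)=o(\ln t)$. For fixed $\lambda>e$ this implies
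\[
 \int_1^T\ln\frac{Z(\lambda t)}{Z(t/\lambda)}\,\frac{dt}t\le2\ln\lambda\cdot\ln\frac{Z(\lambda T)}{Z(1/\lambda)}
 =o(\ln T).
\]
The integrand is nonnegative. For each $\delta>0$, the set of $t\in(1,T)$ with
$Z(\lambda t)>(1+\delta)Z(t/\lambda)$ therefore has measure $o(\ln T)$ with respect to $dt/t$. For all other $t$,
(\ref{YZ}) gives $|Y(t)/Z(t)-1|\le\eps$, provided that $\lambda$ is large and $\delta$ is small in terms of $\eps$.

(iii) We use a sequence of wide and distant plateaus. Fix $\eta\in C_0^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$
in $B_1$. For $k\ge1$ let $R_k:=(k+4)!$ and $x_k:=(5R_k,0,\dots,0)$, and define
\[
 u_0(x):=\sup_{k\ge1}\ h_k\max\Big\{\eta\Big(\frac xk\Big),\ \eta\Big(\frac{x-x_k}{R_k}\Big)\Big\},
\]
where $0<h_k\le\min_{|x|\le7R_k}\phi(x)$ and $h_{k+1}\le h_k/2$. Then $u_0\le\phi$, and (\ref{data}) holds.
For $k\ge2$ we have $u_0\le h_{k+1}$ outside $B_{7R_{k-1}}\cup B_{2R_k}(x_k)$, and $u_0\le h_1$ everywhere. Since
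$\beta(s)\to-\infty$ as $s\searrow0$, Lemma \ref{lemobst}~(iv) allows us to choose $h_{k+1}$ recursively so small
that
\[
 \Omega_{h_k/6}\subset B_{8R_{k-1}}\cup B_{3R_k}(x_k)\qquad\mbox{for all }k\ge2 .
\]
These two balls have disjoint closures.

Let $t_k:=c_\star^pR_k^2h_k^{-p}$. For $h<h_k$ we have $\Omega_h\supset B_{R_k}(x_k)$, and therefore
$\Theta(t_k)\ge h_k$. On the other hand, (\ref{up}) with $h=h_k/6$ shows that
\begin{equation}\label{outside}
 u(\cdot,t_k)\le h_k\Big\{\frac12+\Big(\frac8{k+4}\Big)^{\frac2p}\Big\}\qquad\mbox{outside }B_{3R_k}(x_k),
\end{equation}
and that $u\le h_k/2$ on $\partial B_{3R_k}(x_k)$ at all times. Thus
$v_k(y,s):=h_k^{-1}u(x_k+R_ky,R_k^2h_k^{-p}s)$ solves $v_s=v^p\Delta v$ in $B_3\times(0,\infty)$, with
$v_k\le\frac12$ on $\partial B_3$ and $v_k(\cdot,0)\le\frac{1+\eta}2$. By comparison, $v_k\le v$, where $v$ is the
smooth solution of the nondegenerate problem with boundary value $\frac12$ and initial value $\frac{1+\eta}2$.
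This function does not depend on $k$, and $\max v(\cdot,c_\star^p)<1$ by the strong maximum principle. Together with
(\ref{outside}), this gives $\limsup_{k\to\infty}M(t_k)/\Theta(t_k)<1$.
\qed

\subsection{Exact asymptotics: examples}
In view of (\ref{sandwich}), it only remains to locate $\Omega_h$ for small $h$.

\begin{lem}\label{lemshape}
In the setting of Corollary \ref{corF}, let $\rho_h:=\rho(h^{-p})$. Then for each $\theta>1$,
\begin{equation}\label{shape}
 \theta^{-1}\rho_hG\subset\Omega_h\subset\theta\rho_hG\qquad\mbox{for all sufficiently small }h>0 .
\end{equation}
Moreover, $sG$ is nondecreasing with respect to $s>0$.
\end{lem}
\proof
Consider first case (a) with $p=1$, in which $G=\Omega[1-Q]$ and $\rho_h^b=\ln\frac1h$. By Lemma
\ref{lemobst}~(i), $\Omega[c_1-c_2Q]=(c_1/c_2)^{1/b}G$ for all $c_1,c_2>0$. In particular, $sG$ is nondecreasing
in $s$. For $\eps\in(0,1)$ there is $C_\eps>0$ such that
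\[
 \rho_h^b-C_\eps-(1+\eps)Q\le\ln u_0-\ln h\le\rho_h^b+C_\eps-(1-\eps)Q\qquad\mbox{in }\R^n,
\]
and (\ref{shape}) follows from the monotonicity of $\Omega[\cdot]$.

In all other cases $G=\{Q<1\}$, the last claim is clear, and the hypothesis shows that (\ref{shape}) holds with
$\{u_0>h\}$ in place of $\Omega_h$. This already gives the first inclusion. For the second, fix $N\ge1$ and put
\[
 d:=\frac{h^{1-p}}{p-1},\quad k:=(N+1)^{-\frac1{p-1}}h\quad\mbox{if }p>1,\qquad\qquad
 d:=2\ln\frac1h,\quad k:=h^{2N+1}\quad\mbox{if }p=1 .
\]
For small $h$, the function $\beta(u_0)-\beta(h)$ is at most $d$ in $\R^n$ and at most $-Nd$ outside
$E:=\{u_0>k\}$. Since $p=1$ now occurs only in case (b), we have $\rho_k\sim\rho_h$ as $h\searrow0$. Hence
$E\subset\sqrt\theta\rho_hG$ for small $h$. By Lemma \ref{lemobst}~(iv), the set $\rho_h^{-1}\Omega_h$ lies within
distance $C/\sqrt N$ of $\sqrt\theta\,G$, where $C$ depends only on $G$ and $\theta$. As
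$\sqrt\theta\,G\Subset\theta G$, a large choice of $N$ completes the proof.
\qed

\proofof{Corollary \ref{corF}}
By Lemmata \ref{lemshape} and \ref{lemw}~(i), $W(t^{-1/p})\sim\|w_G\|_\infty\,\rho^{2/p}(t)\to\infty$. From
(\ref{Theta}) we thus obtain that for large $t$,
\[
 1\le t^{\frac1p}\Theta(t)\le W(t^{-\frac1p})\le C\rho^{\frac2p}(t)\qquad\mbox{with }C:=2\|w_G\|_\infty .
\]
In particular $\ln\Theta(t)\sim-\frac1p\ln t$, so that $\rho_{c\Theta(t)}\sim\rho(t)$ for every $c>0$. Given
$\theta>1$ and $\lambda>1$, we now infer from (\ref{sandwich}) and (\ref{shape}) that for all sufficiently large $t$,
\[
 \theta^{-\frac2p}w_G(\theta y)-\frac{4C}{p\ln\lambda}\ \le\ t^{\frac1p}\rho^{-\frac2p}(t)\,u(\rho(t)y,t)\ \le\
 \theta^{\frac2p}w_G\Big(\frac y\theta\Big)+\frac{eC}\lambda\qquad\mbox{for all }y\in\R^n .
\]
Since $w_G$ has bounded support, all assertions follow on letting $\theta\searrow1$ and $\lambda\to\infty$.
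\qed

If $Q=a|x|^b$, then $\{Q<1\}$ is the ball of radius $a^{-1/b}$, whereas by Lemma \ref{lemobst}~(iii) the ball
$\Omega[1-Q]$ has radius $(\frac{n+b}{na})^{1/b}$. This yields (\ref{exA}) and (\ref{exB}). Passing to smaller
initial data can only shrink the sets $\Omega_h$, so that the one-sided versions stated in the introduction follow
from (\ref{up}) with $h=t^{-1/p}$.

\end{document}
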